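\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.3in]{geometry}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Matrix images of algebras of quadratic growth}
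\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Shallit showed that a word of linear factor complexity has only finitely many primitive factors of unbounded exponent. We extend this theorem from words to arbitrary finitely generated algebras of quadratic growth, over any field.

For a prime algebra of quadratic growth, we show that the infinite-dimensional prime images satisfying a polynomial identity have bounded PI degree. It follows that every graded prime algebra of quadratic growth has bounded matrix images. No chain condition or monomial presentation is assumed, and the growth hypothesis is optimal.
\end{abstract}

\keywords{Quadratic growth, Gelfand--Kirillov dimension, bounded matrix images, polynomial identities, linear factor complexity.}
\subjclass[2020]{16P90, 16R20, 68R15}

\maketitle
\tableofcontents

\section{Introduction}

A finite word $u$ has \emph{unbounded exponent} in a right-infinite word $\mathbf w$ if all powers of $u$ occur in $\mathbf w$. Bell and Shallit \cite[Theorem 1.2]{BSh} proved that if $\mathbf w$ has $O(n)$ factors of length $n$, then only finitely many primitive words have this property. Their proof counts commutators in the \emph{factor algebra} $A_{\mathbf w}$, in which the factors of $\mathbf w$ form a basis and all other words are zero; see \cite{DF} for a combinatorial version. A primitive word $u$ of unbounded exponent gives a surjection $A_{\mathbf w}\to A_{u^\omega}$, and $A_{u^\omega}$ is an order in the ring of $|u|\times|u|$ matrices over a rational function field. The theorem therefore bounds the sizes of these matrices. In this paper we show that such a bound holds for general algebras of quadratic growth.

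Let $A$ be an \emph{affine}, that is, finitely generated, unital algebra over a field $k$. A \emph{frame} is a finite-dimensional generating subspace $V$ containing $1$. We say that $A$ has \emph{at most quadratic growth} if $\dim V^n\le Cn^2$ for some $C$ and all $n\ge1$. An ideal $J$ is a \emph{PI ideal} if $A/J$ satisfies a polynomial identity. A \emph{curve} is a prime ideal $P$ with $\GK A/P=1$. Finally, $A$ has \emph{bounded matrix images} if its finite-dimensional simple images have bounded PI degree.

Small asked whether prime affine algebras of GK dimension two have bounded matrix images. Bell and Smoktunowicz \cite{BS} gave a counterexample. They also proved that a prime \emph{monomial} algebra of quadratic growth has finitely many curves and bounded matrix images. Bell \cite[Theorem 2.7]{B} then proved that a non-PI \emph{domain} of quadratic growth has finitely many curves; that paper also treats prime Goldie algebras. These proofs depend on a basis of words or on regular elements. A general prime algebra offers neither tool, and under quadratic growth it can still have a nonzero locally nilpotent ideal \cite{SV}. Our main theorem covers all prime algebras.

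\begin{theorem}\label{thm:prime}
Let $k$ be a field and let $A$ be a prime affine $k$-algebra of at most quadratic growth. Then there is an integer $d$ such that every infinite-dimensional prime PI image of $A$ has PI degree at most $d$. Moreover:
\begin{enumerate}
\item[(a)] for each $n>d$, only finitely many maximal ideals of $A$ have a finite-dimensional quotient of PI degree $n$;
\item[(b)] there are only finitely many prime PI ideals $\fp$ with $\GK A/\fp=2$, and all but finitely many curves contain one of them.
\end{enumerate}
\end{theorem}

Greenfeld \cite[Question 3.2]{G} asked whether a prime affine algebra of quadratic growth can have simple modules of arbitrarily large finite dimension. By part (a), such modules cannot occur in infinite families of a fixed large dimension when $k$ is algebraically closed. In the graded case we obtain a complete answer.

\begin{theorem}\label{thm:graded}
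Let $A=\bigoplus_{n\ge0}A_n$ be a prime affine graded algebra of at most quadratic growth, with $\dim A_0<\infty$. Then $A$ has bounded matrix images.
\end{theorem}

Factor algebras need not be prime, and some hypothesis must replace primeness (Example \ref{ex:iso}). Call a prime $P$ of $A$ \emph{isolated} if there are an element $u\notin P$ and a PI ideal $J$ with $JuJ=0$. A prime algebra that is not PI has no isolated primes. The following result contains Theorem \ref{thm:prime} and also the theorem of Bell and Shallit.

\begin{theorem}\label{thm:general}
Let $A$ be an affine algebra of at most quadratic growth. Then the intersection of the non-isolated curves of $A$ is a PI ideal.
\end{theorem}

Like the arguments in \cite{B,BSh}, our proof estimates the cokernel of a map $a\mapsto az-za$. The main difficulty is to find a single element $z$ that detects all curves. In a factor algebra one takes the sum of the letters. In general, Shirshov's theorem supplies a word that is transcendental modulo a given curve, but its length depends on the curve. We remove this dependence. Let $v_1,\dots,v_g$ be a basis of $V$, let $\xi_{ij}$ be indeterminates, and define the \emph{generic product}
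\[
z_r=x_1x_2\cdots x_r,\qquad x_i=\sum_{j=1}^g\xi_{ij}v_j\in A\otimes_kk(\xi).
\]
Generic products, with a shift acting on their variables, were used for another purpose in \cite[\S3]{BS}.

\begin{theorem}\label{thm:uniform}
Let $A$ be an affine algebra of at most quadratic growth. Then there is an integer $r$ such that $z_r$ is transcendental over $k(\xi)$ modulo every non-isolated curve of $A$.
\end{theorem}

The paper is organized as follows. In \S\ref{sec:iso} we give a criterion for a curve to be isolated. In \S\ref{sec:gen} we prove Theorem \ref{thm:uniform} by degenerating a long generic product to a power of a short one. The commutator estimate is proved in \S\ref{sec:com}, and the other three theorems are deduced in \S\ref{sec:proof}. In \S\ref{sec:ex} we recover the theorem on words and show that our hypotheses are needed. We end in \S\ref{sec:Q} with what remains open.

\section{Isolated primes}\label{sec:iso}

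We use the following standard facts.
\begin{itemize}
\item An affine algebra of GK dimension less than two has GK dimension zero or one (Bergman; see \cite{KL}), and it is PI \cite{SSW}. If it is prime of GK dimension one, it is a finite module over its affine centre \cite{SW}. It then has linear growth, and its nonzero ideals have finite codimension.
\item A prime PI algebra has a central localization that is simple and finite-dimensional over its centre. An affine PI algebra has finitely many minimal primes. Finite products and intersections of PI ideals are PI ideals. See \cite[Chapter 13]{MR}.
\item (Shirshov; see \cite{BBL}.) An affine PI algebra is spanned by products $u_1^{e_1}\cdots u_h^{e_h}$, where $h$ is fixed and the $u_i$ lie in a finite set of words in the generators.
\end{itemize}
A subscript denotes extension of scalars, as in $A_K=A\otimes_kK$.

\begin{notation}\label{not:F}
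We fix the following data.
\begin{enumerate}
\item $A$ is an affine algebra over a field $K$, with a frame $V$ satisfying $\dim V^n\le Cn^2$, and $z\in V^r$.
\item An indeterminate $s$ acts on $A$ as left multiplication by $z$. We put $L=K(s)$ and
\[
F=F(z)=L\otimes_{K[s]}A\cong A_L/(z-s)A_L .
\]
This is a cyclic right $A_L$-module.
\item $F_n$ is the $L$-span of the image of $V^n$, and $\sigma(z)=\limsup_n\frac1n\dim_LF_n$.
\item An $A_L$-module is \emph{locally finite} if it is a sum of submodules of finite dimension over $L$. The largest locally finite submodule of $M$ is $M^{\lf}$.
\item $\ell(M)$ is the supremum, over finite chains of submodules of $M$, of the number of factors that are not locally finite.
\end{enumerate}
\end{notation}

Since $A$ is affine, an extension of locally finite modules is locally finite. If $a_1,\dots,a_e\in V^n$ are independent in $F$, then the elements $z^ja_i$ with $0\le j\le n/r$ are independent in $V^{2n}$. Hence
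\begin{equation}\label{eq:lin}
\dim_LF_n\le 4Crn\qquad(n\ge1).
\end{equation}
If $\Delta$ is a division ring and $m$ generates a $(\Delta,A)$-bimodule of infinite dimension over $\Delta$, then the spaces $\Delta mV^n$ increase strictly. Thus, as in \cite[Lemma 2.1]{B},
\begin{equation}\label{eq:incr}
\dim_\Delta \Delta mV^n\ge n+1 .
\end{equation}
Applying this to the factors of a chain gives $\ell(F)\le\sigma(z)<\infty$.

For a curve $P$, the space $F/FP=L\otimes_{K[s]}A/P$ is finite-dimensional. It is nonzero exactly when $z$ is transcendental modulo $P$. We say that $z$ \emph{splits on the left at $P$} if
\[
F^{\lf}+FP=F .
\]
After clearing denominators, this says that some $a\in A$ is congruent modulo $P$ to a nonzero polynomial in $z$, and $K[z]aA$ has finite rank as a left $K[z]$-module. Splitting \emph{on the right} is the same condition for $A^{\op}$.

Formation of $F^{\lf}$ commutes with field extension, because the largest submodule contained in $F_n$ is defined by linear equations. So neither splitting nor $\dim F_n$ changes when the field is enlarged.

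\begin{lemma}\label{lem:div}
Let $R=K[s]$, let $M$ be a finitely generated $A\otimes_KR$-module of finite rank over $R$, and let $T$ be its $R$-torsion submodule. Then there is a nonzero $f\in R$ such that $fT\subseteq gM$ for every nonzero $g\in R$.
\end{lemma}

\begin{proof}
Choose a finite generating set of $M$ whose $R$-span $M_0$ has the same rank as $M$. There is a nonzero $h\in R$ with $hM_0V\subseteq M_0$. Then $M[1/h]=M_0[1/h]$ is finitely generated over $R[1/h]$. Hence there is $f_0\ne0$ such that each element of $f_0T$ is killed by a power of $h$. It follows that $f_0T\subseteq p^jM$ for every $j$ and every prime $p\nmid h$.

Now let $p\mid h$, let $\widehat R$ be the $p$-adic completion of $R$, and put $M'=\widehat R\otimes_RM$. Let $\Lambda$ be $M'$ modulo its torsion, and let $N\subseteq M'$ be the preimage of the divisible module $\bigcap_jp^j\Lambda$. The module $M'/N$ is $p$-adically separated, and its reduction modulo $p$ is finite-dimensional because $\Lambda$ has finite rank. So $M'/N$ is finitely generated over $\widehat R$. Since $A$ is affine, $M'/N$ is finitely presented over $A\otimes\widehat R$, and therefore $N$ is finitely generated over this ring.

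Each generator of $N$ lies in $pN$ modulo torsion. Hence $p^eN=p^{e+1}N$ for some $e=e(p)$. The image of $T$ lies in $N$, and $M/p^jM=M'/p^jM'$, so $p^eT\subseteq p^jM$ for every $j$. By the Chinese remainder theorem we may take $f=f_0\prod_{p\mid h}p^{e(p)}$.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $A$ be an affine $k$-algebra of at most quadratic growth, let $P$ be a curve, and let $K/k$ be purely transcendental. If $z\in A_K$ is transcendental modulo $P_K$ and splits at $P_K$ on both sides, then $P$ is isolated.
\end{proposition}

\begin{proof}
Choose $a,b\in A_K$, congruent to nonzero polynomials in $z$, such that $M=K[z]aA_K$ has finite left rank and $A_KbK[z]$ has finite right rank. Let $T$ and $f$ be as in Lemma \ref{lem:div}. The annihilator $J_1$ of $M/T$ is a PI ideal, since $A_K/J_1$ embeds in a matrix ring over $L$. We have $aJ_1\subseteq T$. Symmetrically, there is a PI ideal $J_2$ such that every $b'\in J_2b$ satisfies $b'g(z)=0$ for some $g\ne0$. For such $b'$,
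\[
b'f(z)aJ_1\subseteq b'g(z)M=0 .
\]
Thus $u=bf(z)a$ satisfies $J_2uJ_1=0$, and $u\notin P_K$ because $z$ is transcendental modulo $P_K$. Expand $u$ in a $k$-basis of $K$. Some coefficient $u_0\in A$ lies outside $P$, and $Ju_0J=0$ for the PI ideal $J=A\cap J_1\cap J_2$.
\end{proof}

\section{Generic products}\label{sec:gen}

In this section $A$ is a $k$-algebra with a frame satisfying $\dim V^n\le Cn^2$. We read the index $i$ in $z_r$ modulo $r$. Let $z_r'=x_1'\cdots x_r'$ be the generic product in a second set of variables $\xi'$, and put $K=k(\xi,\xi')$. Let $s$ and $t$ act on $A_K$ as left multiplication by $z_r$ and right multiplication by $z_r'$. Define
\[
\rho_r=\frac1{r^2}\operatorname{rank}_{K[s,t]}A_K,\qquad \sigma_r=\frac{\sigma(z_r)}r .
\]
We shall see that these numbers are bounded and can only increase when $r$ is replaced by a multiple. A non-isolated curve modulo which $z_r$ is algebraic forces an increase of at least one in them, or in their analogues for $A^{\op}$.

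\begin{lemma}\label{lem:int}
We have $\rho_r,\sigma_r\le4C$, and $\rho_r$ is an integer.
\end{lemma}

\begin{proof}
The bound on $\sigma_r$ follows from \eqref{eq:lin}. If $a_1,\dots,a_e\in V^c$ are independent over $K[s,t]$, then the elements $z_r^ia_l(z_r')^j$ with $i,j<n$ give $en^2\le C(2rn+c)^2$. Letting $n$ grow, we get $\rho_r\le4C$.

Let $\gamma$ and $\gamma'$ be the automorphisms of $K$ given by $\xi_{ij}\mapsto\xi_{i+1,j}$ and $\xi'_{ij}\mapsto\xi'_{i-1,j}$ respectively, each fixing the other set of variables. The semilinear operators
\[
\Theta(a)=x_1\gamma(a),\qquad \Theta'(a)=\gamma'(a)x_r'
\]
commute, and $\Theta^r=s$, $(\Theta')^r=t$. So $A_K$ is a module over the skew polynomial ring $K[\Theta,\Theta';\gamma,\gamma']$. This ring is a domain, and it is free of rank $r^2$ over $K[s,t]$. Its central localization is therefore a division ring of dimension $r^2$ over $K(s,t)$. Hence $r^2$ divides $\dim_{K(s,t)}K(s,t)\otimes_{K[s,t]}A_K$.
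\end{proof}

\begin{notation}\label{not:deg}
Let $q=mr$, $z=z_q$ and $z'=z_q'$. From now on $\xi,\xi'$ are the variables of $z,z'$.
\begin{enumerate}
\item $\Pi$ is the linear subspace $\xi_{i+r,j}=\xi_{ij}$ of $\xi$-space, with coordinates $\eta_{ij}$ indexed by $i$ modulo $r$. The restriction of $z$ to $\Pi$ is $z_r^m$, written in the variables $\eta$.
\item $S=k[\xi,\xi',s,t]$, and $\cM=A[\xi,\xi']$ is an $S$-module, with $s$ and $t$ acting through $z$ and $z'$ as above. The prime $\fq$ of $S$ is generated by the equations of $\Pi\times\Pi$.
\item Let $\zeta_{ij}$, with $i$ taken modulo $q$, and $\lambda$ be new variables. Put
\[
\kappa=k(\eta,\zeta,\xi',s),\qquad O=\kappa[[\lambda]],\qquad \widehat L=\kappa((\lambda)).
\]
We embed $k(\xi,\xi',s)$ in $\widehat L$ by $\xi_{ij}\mapsto\eta_{ij}+\lambda\zeta_{ij}$.
\item $\Lambda=A_O/(z-s)A_O$, $\widehat F=\Lambda[1/\lambda]$, and $D=\bigcap_j\lambda^j\Lambda$.
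\end{enumerate}
\end{notation}

The module $\widehat F$ is $F(z)$ with scalars extended to $\widehat L$. Likewise $\Lambda/\lambda\Lambda$ is $F(z_r^m)$ with scalars extended to $\kappa$. Left multiplication by $z_r^m-s$ is injective on $A_\kappa$, since $s$ is an indeterminate. Hence $\Lambda$ has no $\lambda$-torsion. We may therefore regard $\Lambda$ as a subset of $\widehat F$, and $D$ is an $A_{\widehat L}$-submodule of $\widehat F$.

\begin{lemma}\label{lem:rho}
We have $\rho_q\ge\rho_r$. If equality holds, then $\cM_\fq$ is finitely generated over $S_\fq$ modulo its torsion submodule.
\end{lemma}

\begin{proof}
The rank of $\cM$ is $q^2\rho_q$. The fibre $\cM_\fq/\fq\cM_\fq$ has dimension $e=m^2r^2\rho_r=q^2\rho_r$. Choose $a_1,\dots,a_e\in\cM$ lifting a basis of it. The module $\cM$ is free over $k[\xi,\xi']$, and $\fq$ is extended from this ring. Hence
\[
\fq^j\cM/\fq^{j+1}\cM\cong(\fq^j/\fq^{j+1})\otimes_{S/\fq}\cM/\fq\cM .
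\]
So the map $S_\fq^e\to\cM_\fq$ defined by the $a_i$ is an isomorphism modulo each power of $\fq$. Its inverses give an $S_\fq$-linear map $\psi\colon\cM_\fq\to\widehat S^e$, where $\widehat S$ is the completion of $S_\fq$, which sends the $a_i$ to the standard basis. In particular the $a_i$ are independent, and $\rho_q\ge\rho_r$.

Suppose that equality holds, and let $a\in\cM_\fq$. There is a relation $ga=\sum g_ia_i$ over $S_\fq$ with $g\ne0$. Then $g\psi(a)_i=g_i$. By faithful flatness of $\widehat S$ we get $\psi(a)_i\in S_\fq$. Thus $a-\sum\psi(a)_ia_i$ is defined and is killed by $g$.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $\sigma_q\ge\sigma_r$. If $D$ is not locally finite, then $\sigma_q\ge\sigma_r+1$.
\end{lemma}

\begin{proof}
Suppose that $a_1,\dots,a_e\in V^n$ are independent in $F(z_r)$. Then the elements $z_r^ia_l$ with $0\le i<m$ are independent in $\Lambda/\lambda\Lambda$. Since $D\subseteq\lambda\Lambda$, they are independent over $\widehat L$ modulo $D$. Therefore
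\begin{equation}\label{eq:add}
\dim\widehat F_{n+q}\ \ge\ m\dim F(z_r)_n+\dim(D\cap\widehat F_{n+q}),
\end{equation}
which proves the first assertion.

Let $\gamma$ be the continuous automorphism of $\widehat L$ that increases the index $i$ of $\eta$ and $\zeta$ by one and fixes $\xi'$, $s$ and $\lambda$. The operator $\Theta(a)=x_1\gamma(a)$ on $A_O$ commutes with left multiplication by $z-s$, with $\lambda$, and with right multiplication by $A$. It therefore acts on $\Lambda$, $\widehat F$ and $D$, where $\Theta^q=s$. So $D$ is a left module over the cyclic algebra $\cD=\bigoplus_{i<q}\widehat L\Theta^i$. We have $\cD=\cD_0((\lambda))$, where $\cD_0$ is the central localization of the domain $k(\eta,\zeta,\xi')[\Theta;\gamma]$. Hence $\cD$ is a division ring.

If $y\in D$ generates an infinite-dimensional submodule, then \eqref{eq:incr} gives $\dim_{\widehat L}\cD yV^n\ge q(n+1)$. This space lies in $D\cap\widehat F_{n+c}$ for a constant $c$. Now \eqref{eq:add} gives $\sigma(z_q)\ge m\sigma(z_r)+q$.
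\end{proof}

\begin{proposition}\label{prop:deg}
Suppose that $\rho_q=\rho_r$ and $\sigma_q<\sigma_r+1$. If $z_r$ is algebraic modulo a curve $P$, then $z_q$ splits on the left at $P$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:sigma} we have $D\subseteq\widehat F^{\lf}$, so the finite-dimensional module $\widehat F/(D+\widehat FP)$ is nonzero. Let $\Omega$ be an algebraic closure of $\widehat L$, and let $\nu$ be the extension of the $\lambda$-adic valuation to $\Omega$. Extend scalars to $\Omega$ and pass to a simple quotient. This gives an irreducible representation $\pi\colon A\to M_d(\Omega)$ that kills $P$, and a nonzero row vector $\alpha$ with $\alpha\pi(z)=s\alpha$, such that the map $a\mapsto\alpha\pi(a)$ on $\widehat F$ kills $D$. We shall contradict the last property.

\smallskip\noindent\emph{Step 1: the characteristic polynomial.}
The centre of $A/P$ acts by scalars. Let $Z\subseteq\Omega$ be the algebraic closure of the field they generate, and let $\bar k\subseteq Z$ be the algebraic closure of $k$. As $A/P$ is finite over its centre, we may conjugate $\pi$ so that it is defined over $Z$. The field $Z$ has transcendence degree at most one over $k$, and the eigenvalue $s$ is algebraic over $Z(\xi)$. Since $\xi,\xi',s$ are algebraically independent over $k$, the transcendence degree is exactly one, and $\xi,\xi'$ are algebraically independent over $Z$.

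Let $\chi(\xi,X)\in Z[\xi,X]$ be the irreducible factor of $\det(X-\pi(z))$ that is monic in $X$ and satisfies $\chi(\xi,s)=0$. Its restriction $\chi|_\Pi$ divides the characteristic polynomial of $\pi(z_r)^m$. The roots of that polynomial are algebraic over $k(\eta)$, because $z_r$ is algebraic modulo $P$. Hence
\begin{equation}\label{eq:const}
\chi|_\Pi\in\bar k[\eta,X].
\end{equation}

Let $\cO$ be the valuation ring of $\nu$ on $Z$. If all coefficients of $\chi$ were in $\cO$, the equation $\chi(\xi,s)=0$ would reduce to $\chi|_\Pi(\eta,s)=0$ in the residue field. This is impossible by \eqref{eq:const}, since $\eta,s$ have algebraically independent residues. So $\nu$ is nontrivial on $Z$, and $\cO$ has residue field $\bar k$. Choose $c\in Z$ such that $c\chi$ is primitive over $\cO$; then $\nu(c)>0$. By \eqref{eq:const}, the reduction of $c\chi$ restricts to zero on $\Pi$.

The residues of $\xi'$ are algebraically independent over $\bar k$. So the monic polynomial $\chi(\xi',X)$ has a coefficient of negative valuation, and hence a root $\theta\in\Omega$ with $\nu(\theta)<0$. Choose a nonzero column vector $\beta$ with $\pi(z')\beta=\theta\beta$, and put
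\[
\varphi(a)=\alpha\pi(a)\beta .
\]
This defines maps on $\cM$ and on $\widehat F$. They are nonzero since $\pi$ is irreducible. The map on $\cM$ kills $P\cM$. It is $S$-linear for the homomorphism $\varepsilon\colon S\to\Omega$ that sends $t$ to $\theta$ and $\xi,\xi',s$ to their values in $\widehat L$.

\smallskip\noindent\emph{Step 2: $\ker\varepsilon\subseteq\fq$.}
Treating all letters as variables, put
\[
B=\cO[\xi,s,\xi',t]/\bigl(c\chi(\xi,s),\,c\chi(\xi',t)\bigr).
\]
By Gauss's lemma, $B$ is a tensor product of two torsion-free modules over the valuation ring $\cO$, so it is torsion-free. The ring $B\otimes_\cO Z$ is a tensor product of two domains over the algebraically closed field $Z$, so it is a domain. It is integral over $Z[\xi,\xi']$, and evaluation in $\Omega$ is injective on this subring. Evaluation therefore embeds $B$ in $\Omega$, and $\ker\varepsilon$ is the kernel of $S\to B$. By Step 1, reduction followed by restriction to $\Pi\times\Pi$ defines a map $B\to\bar k\otimes_kS/\fq$. Its composite with $S\to B$ has kernel $\fq$, which proves the inclusion.

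\smallskip\noindent\emph{Step 3: $\varphi$ does not kill the torsion of $\cM$.}
By Step 2, $\varphi$ extends to $\cM_\fq$. The quotient of $\cM_\fq$ by the sum of $P\cM_\fq$ and the torsion submodule is finitely generated, by Lemma \ref{lem:rho}. Its fibre at $\fq$ is zero, since $z_r^m$ is algebraic modulo $P$. By Nakayama's lemma the quotient is zero. Hence there are $a\in\cM$ and $0\ne g\in S$ with $ga=0$ and $\varphi(a)\ne0$.

\smallskip\noindent\emph{Step 4: $\varphi$ does not kill $D$.}
Regard $g$ as a nonzero element of $\widehat L[t]$, with $t$ acting on $\widehat F$ as right multiplication by $z'$. Since $\widehat L$ is complete, $g=g_1g_2$ in $\widehat L[t]$, where the roots of $g_1$ have negative valuation and the roots of $g_2$ do not. We normalize so that $g_1\in1+\lambda O[t]$.

Write the image of $a$ in $\widehat F$ as $a_1+a_2$, with $g_i(t)a_i=0$. As $g_2(\theta)\ne0$, we have $\varphi(a_2)=0$, and so $\varphi(a_1)\ne0$. On the other hand, $a_1=(1-g_1(t))^ja_1$ for every $j$, and $t\Lambda\subseteq\Lambda$. Hence $a_1\in D$, a contradiction.
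\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Lemmas \ref{lem:int}, \ref{lem:rho} and \ref{lem:sigma}, we can choose $r$ such that $\rho_r$ is maximal and $\sigma_r>\sup_n\sigma_n-1$, both for $A$ and for $A^{\op}$. Note that a generic product in $A$ is also one in $A^{\op}$, after renaming the variables.

Suppose that $z_r$ is algebraic modulo a curve $P$. By Shirshov's theorem, some word in the $v_j$ is transcendental modulo $P$. Since $1\in V$, the product $z_q$ specializes to this word for all large $q$, and so is itself transcendental modulo $P$. Take $q$ to be a large multiple of $r$. By Proposition \ref{prop:deg}, $z_q$ splits at $P$ on both sides. By Proposition \ref{prop:iso}, $P$ is isolated.
\end{proof}

\section{Commutators}\label{sec:com}

We return to Notation \ref{not:F}. The goal of this section is the following result.

\begin{proposition}\label{prop:com}
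There is a PI ideal $J$ of $A$ such that $z$ splits on the left at all but finitely many of the curves not containing $J$.
\end{proposition}

Put $w=z-s\in A_L$. Right multiplication by $w$ on $F$ is induced by $a\mapsto az-za$, and for every $A_L$-module $M$,
\begin{equation}\label{eq:hom}
\Hom_{A_L}(F,M)=\{m\in M: mw=0\}.
\end{equation}
We first control these kernels.

A nonzero module $X$ is \emph{monoform} if every nonzero homomorphism from a submodule of $X$ to $X$ is injective. Such a module is uniform. Let $E$ be its injective hull and let $H=\End E$. Then $H$ is local, and $\rad H$ consists of the non-injective endomorphisms. Write $\Delta=H/\rad H$. Every nonzero map from a submodule of $X$ to $E$ is injective, as one sees by restricting it to the preimage of $X$. So $\rad H$ kills $X$, and $HX$ is a vector space over $\Delta$. The next lemma is standard.

\begin{lemma}\label{lem:mono}
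Let $X$ be monoform. Suppose that in every finite chain of submodules of $M$, at most $e$ factors are isomorphic to nonzero submodules of $X$. Then $\Hom(M,E)$ has length at most $e$ over $H$.
\end{lemma}

\begin{proof}
Take a chain from $0$ to $M$ with as many such factors as possible. For a nonzero submodule $U\subseteq X$, restriction identifies $\Hom(U,E)$ with $H/\rad H$. Any other factor has no nonzero map to $E$, for otherwise the chain could be refined. Now use exactness of $\Hom(-,E)$.
\end{proof}

\begin{lemma}\label{lem:deep}
Let $\fp$ be a prime PI ideal of $A$, and suppose that the image of $V^n$ in $A/\fp$ has dimension at least $cn^2$ for some $c>0$ and all $n$. Then there is a PI ideal $J$ such that no nonzero subquotient of the right $A$-module $J$ is an $A/\fp$-module that is torsion-free over the centre of $A/\fp$.
\end{lemma}

\begin{proof}
Let $Q$ be the central localization of $A/\fp$ and let $Y$ be its simple module. As an $A$-module, $Y$ is monoform; let $E,H,\Delta$ be attached to it as above. Since $Y$ is injective over $A/\fp$, it is the annihilator of $\fp$ in $E$. Hence $\Delta=\End_QY$, which is finite-dimensional over its centre.

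Let $d=\dim_\Delta Y$. Every nonzero $A$-submodule of $Y$ contains a $\Delta$-basis $y_1,\dots,y_d$ of $Y$. The map $a\mapsto(y_ia)_i$ is injective on $A/\fp$, so $\dim\sum_iy_iV^n\ge cn^2/d$. Thus a chain of right ideals of $A$ has at most $Cd/c$ factors isomorphic to nonzero submodules of $Y$. By Lemma \ref{lem:mono}, $E=\Hom_A(A,E)$ has finite length over $H$.

The algebra $A$ acts $\Delta$-linearly on the finitely many layers of the radical filtration of the $H$-module $E$, and these layers are finite-dimensional over $\Delta$. So the annihilator $J$ of $E$ in $A$ is a PI ideal. Every map $J\to E$ extends to $A$ and is therefore zero. Hence no nonzero subquotient of $J$ embeds in $Y$. But every nonzero torsion-free $A/\fp$-module has a nonzero submodule that embeds in $Y$.
\end{proof}

Call a nonzero $A_L$-module $X$ \emph{critical} if $X^{\lf}=0$ and every proper quotient of $X$ is locally finite. Critical modules are monoform. If $M$ is a nonzero subquotient of $F$ with $M^{\lf}=0$, then a nonzero submodule of $M$ with least $\ell$ is critical.

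\begin{lemma}\label{lem:dich}
Let $X$ be a critical subquotient of $F$, with injective hull $E$. Suppose that $w$ has a nonzero kernel on every nonzero submodule of $X$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Hom_{A_L}(F,E)$ is finite-dimensional over $L$;
\item[(b)] there is a PI ideal $J$ of $A$ such that no nonzero submodule of $X$ is a subquotient of $FJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Delta X'$ is infinite-dimensional over $\Delta$ for every nonzero submodule $X'\subseteq X$. Let $\delta_1,\dots,\delta_e\in\Delta$ be independent over $L$, and fix $0\ne m_0\in X$. Since $m_0A_L$ is essential in $E$, it contains some $m\ne0$ with $\delta_im\in m_0A_L$ for all $i$. By \eqref{eq:incr}, $mV^n$ contains $n+1$ vectors independent over $\Delta$. Multiplying them by the $\delta_i$ gives $e(n+1)$ vectors, independent over $L$, in $m_0V_L^{n+c}$ for a constant $c$. Hence $e\le\sigma(z)$, and $\dim_L\Delta$ is finite. Lemma \ref{lem:mono} applies to $F$ because $\ell(F)<\infty$, and gives (a).

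Otherwise choose a nonzero submodule $X_1$ with $\dim_\Delta\Delta X_1=d$ finite and minimal. Every nonzero submodule of $X_1$ spans $\Delta X_1$, and so has the same annihilator $\mathfrak P$ in $A_L$. Evaluation on a $\Delta$-basis embeds $A_L/\mathfrak P$ in $X_1^d$. So this algebra has at most linear growth over $L$, and it is PI. The ideal $\fp=A\cap\mathfrak P$ is the annihilator of every nonzero $A$-submodule of $X_1$. Hence $\fp$ is a prime PI ideal, and $X_1$ is torsion-free over the centre of $A/\fp$.

Choose $0\ne m\in X_1$ with $mw=0$. Then $mz^ja=s^jma$ for all $a\in A$. As $mV^n$ contains $n+1$ vectors independent over $L$, the space $mV^{(r+1)n}$ contains $(n+1)^2$ vectors independent over $K$. So Lemma \ref{lem:deep} applies to $\fp$; let $J$ be the ideal it provides. A nonzero submodule of $X$ meets $X_1$. If it were a subquotient of $FJ$, then some nonzero cyclic $A$-submodule of $X_1$ would be a subquotient of a cyclic $A$-submodule of $FJ$. The latter is a quotient of a right ideal contained in $J$, contrary to the choice of $J$. This proves (b).
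\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:com}]
Choose a PI ideal $J$ with $\ell(FJ)$ minimal, and put $N=FJ$. No critical subquotient $X$ of $N$ satisfies (b) of Lemma \ref{lem:dich}. Indeed, if it did with an ideal $J'$, then $X$ would be a subquotient of $N/F(J\cap J')$, and $\ell(F(J\cap J'))$ would be smaller than $\ell(N)$.

\smallskip\noindent\emph{Step 1: a finite-dimensional cokernel.}
We build a submodule $G\subseteq N$, starting from zero, by alternating two operations. First adjoin $(N/G)^{\lf}$. Then adjoin a nonzero submodule of $N/G$ on which $w$ is injective, if one exists. The process stops since $\ell(N)<\infty$. The resulting $G$ has a finite filtration in which each factor is locally finite or has $w$ acting injectively.

The module $N/G$ has an essential submodule that is a finite direct sum of critical modules. Each summand satisfies the hypothesis of Lemma \ref{lem:dich}, and hence conclusion (a). By \eqref{eq:hom}, the kernel of $w$ on $N/G$ is finite-dimensional. Put
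\[
G_0=\{y\in G: yw^j=0\text{ for some }j\},\qquad M=N/G_0 .
\]
These are $L$-spaces on which $w$ acts. The kernel of $w$ on $M$ embeds in its kernel on $N/G$, so it has some finite dimension $c_1$.

Let $M_n$ be the image of $N\cap F_n$ in $M$. If $M/Mw$ has dimension at least $e$, then for all large $n$,
\[
\dim M_{n+r}\ge e+\dim M_nw\ge e+\dim M_n-c_1 .
\]
By \eqref{eq:lin}, $e\le c_1+4Cr^2$. So $c_0=\dim M/Mw$ is finite.

\smallskip\noindent\emph{Step 2: separating curves.}
Let $P_1,\dots,P_e$ be distinct curves, not containing $J$, at which $z$ does not split on the left. In particular $z$ is transcendental modulo each of them. We show that $e\le c_0+\ell(F)$, and may assume $e>c_0$.

The map $J\to\bigoplus_iA/P_i$ has finite-dimensional cokernel, so $N\to\bigoplus_iF/FP_i$ is surjective. Consider the quotient of $\bigoplus_iF/FP_i$ by the image of $G_0$. On this finite-dimensional space the cokernel of $w$, and hence also its kernel, has dimension at most $c_0$. The image of $1$ in each summand is killed by $w$. So the image of $G_0$ contains a subspace of codimension at most $c_0$ in the span of these $e$ vectors. After discarding at most $c_0$ of the curves, we obtain $y_i\in G_0$ with
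\begin{equation}\label{eq:sep}
y_i\equiv1\pmod{FP_i},\qquad y_i\in FP_j\quad(j\ne i).
\end{equation}

\smallskip\noindent\emph{Step 3: an Artinian ring acting on $F$.}
Let $B\subseteq A$ be the subalgebra of elements killed by a power of $\operatorname{ad}z$, and let $\cS=K[z]\setminus\{0\}$. For $g\in\cS$ the derivation $\operatorname{ad}g$ is locally nilpotent on $B$. It follows that $\cS$ is a left denominator set in $B$, and in every subalgebra of $B$ containing $z$. Thus $F=\cS^{-1}A$ is an $(\cS^{-1}B,A)$-bimodule. Inside $F$, the ring $\cS^{-1}B$ consists of the elements killed by a power of $w$. So $G_0=G\cap\cS^{-1}B$, and $G_0$ is stable under right multiplication by $B$.

Write each $y_i$ as a fraction with numerator in $B$. Let $B_1$ be the algebra generated by $z$ and these numerators, and put $R=\cS^{-1}B_1$. Intersect the filtration of $G$ with $G_0$. The factors on which $w$ is injective contribute zero. The remaining factors are locally finite right modules over the affine $L$-algebra $B_1\otimes_KL$, and hence so is $G_0$. Therefore
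\[
R=L+\sum_iLy_iB_1
\]
is finite-dimensional as a left $L$-space, and $R$ is left Artinian.

\smallskip\noindent\emph{Step 4: counting maximal ideals.}
Choose maximal ideals $\fn_1,\dots,\fn_p$ of $R$ with $\fn_p\cdots\fn_1=0$. The spaces $F^{(j)}=\fn_j\cdots\fn_1F$ form a chain of $A_L$-submodules from $F^{(0)}=F$ to zero. At most $\ell(F)$ of the factors $F^{(j-1)}/F^{(j)}$ are not locally finite. Let $\fb$ be the intersection of the corresponding ideals $\fn_j$.

If $U'\subseteq U$ are submodules of $F$ with $U/U'$ locally finite, then $\fb U/\fb U'$ is locally finite. Indeed, it is a quotient of $\fb\otimes_L(U/U')$, and $\fb$ is finite-dimensional on the left. For each $j$, either $\fb F^{(j-1)}\subseteq F^{(j)}$ or $F^{(j-1)}/F^{(j)}$ is locally finite. By induction, the image of $\fb^jF$ in $F/F^{(j)}$ is locally finite. Hence $\fb^pF\subseteq F^{\lf}$.

The sets $I_i=R\cap FP_i=\cS^{-1}(B_1\cap P_i)$ are ideals of $R$, and they are pairwise comaximal by \eqref{eq:sep}. So each maximal ideal contains at most one of them. If more than $\ell(F)$ curves remain, then $\fb^p+I_i=R$ for some $i$. This gives $1\in F^{\lf}+FP_i$, so $z$ splits on the left at $P_i$, a contradiction. Thus $e\le c_0+\ell(F)$.
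\end{proof}

\section{Proof of Theorems \ref{thm:prime}, \ref{thm:graded} and \ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $r$ from Theorem \ref{thm:uniform}, and put $K=k(\xi)$ and $z=z_r$. Since $K/k$ is purely transcendental, $P_K$ is a curve of $A_K$ for each curve $P$ of $A$. Apply Proposition \ref{prop:com} to $A_K$ and to its opposite, and let $J$ be the intersection of the two resulting PI ideals. If $P$ is not isolated, then $z$ is transcendental modulo $P_K$. By Proposition \ref{prop:iso}, it fails to split at $P_K$ on at least one side. Hence all but finitely many non-isolated curves contain the PI ideal $J\cap A$. The finitely many exceptions are themselves PI ideals, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $I$ be the intersection of all curves of $A$. If $A$ is not PI, its PI ideals are nonzero, so by primeness no curve is isolated. Thus $I$ is a PI ideal by Theorem \ref{thm:general}. This also holds when $A$ is PI.

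Let $\fp$ be a prime PI ideal with $\GK A/\fp=2$. By the Artin--Procesi theorem \cite[\S13.7]{MR}, there is a nonzero central $c\in A/\fp$ such that $(A/\fp)[1/c]$ is Azumaya. Its centre is an affine domain of dimension two, in which the primes of coheight one intersect in zero. These primes give curves of $A$ with intersection $\fp$. Hence $I\subseteq\fp$. So every infinite-dimensional prime PI image of $A$ is an image of $A/I$, which gives the bound $d$.

A proper quotient of a prime affine PI algebra has smaller GK dimension. So each $\fp$ as above is one of the finitely many primes minimal over $I$, and each curve either is minimal over $I$ or contains such a $\fp$. This proves (b).

For (a), suppose that infinitely many maximal ideals have finite-dimensional quotients of PI degree $n$. Their intersection is a PI ideal, so some prime minimal over it lies in infinitely many of them. The quotient by this prime is infinite-dimensional and PI, of PI degree at least $n$. Hence $n\le d$.
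\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
We use Small's reduction to homogeneous primes, as presented in \cite[\S2]{BS}. Let $M$ be a maximal ideal of finite codimension, and let $M^*$ be the largest homogeneous ideal contained in $M$. Then $M^*$ is prime. The map $\sum a_n\mapsto\sum(a_n+M)X^n$ embeds $A/M^*$ in $(A/M)[X]$, so $A/M^*$ is PI. If $A/M^*$ is infinite-dimensional, Theorem \ref{thm:prime} bounds its PI degree and hence that of $A/M$. Otherwise its part of positive degree is nilpotent, and therefore zero. Then $A/M$ is an image of $A_0$.
\end{proof}

\section{Examples}\label{sec:ex}

We first explain how Theorem \ref{thm:general} contains the theorem on words, including the case in which the word is not recurrent.

\begin{example}
Let $\mathbf w=w_0w_1\cdots$ have linear factor complexity, and assume that it is not eventually periodic, the other case being clear. Then $A=A_{\mathbf w}$ has at most quadratic growth. A primitive word $u$ of unbounded exponent gives a curve $P_u=\ker(A\to A_{u^\omega})$ of PI degree $|u|$. We claim that $P_u$ is not isolated.

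Let $M$ be the right $A$-module with basis $e_0,e_1,\dots$, where $e_iw_i=e_{i+1}$ and all other letters kill $e_i$. Let $M_n$ be the span of the $e_i$ with $i\ge n$. The suffixes of $\mathbf w$ are distinct, so every nonzero submodule contains some $M_n$. The algebra $A$ acts on $M_n$ through the factor algebra of $w_nw_{n+1}\cdots$, and that algebra acts faithfully. It is not PI, since otherwise Shirshov's theorem would make $\mathbf w$ eventually periodic. So $M_nJ\ne0$ for every $n$ and every PI ideal $J$.

If $a\notin P_u$, then $a$ involves a factor of $u^\omega$. This factor occurs arbitrarily late in $\mathbf w$, so $M_na\ne0$ for every $n$. Consequently $MJaJ\ne0$, which proves the claim. Theorem \ref{thm:general} now bounds $|u|$, and we recover \cite[Theorem 1.2]{BSh}.
\end{example}

\begin{example}\label{ex:iso}
Isolated curves must be excluded, even for graded semiprime algebras. Let $u_i=10^{2^i-1}$, and let $A$ be the monomial algebra whose nonzero words are the factors of the words $u_i^\omega$, $i\ge1$. Among those of length $n$, at most $n+1$ have fewer than two occurrences of $1$. The others number at most $\sum_{2^i<n}2^i<2n$. So $A$ has quadratic growth. It has a curve $P_{u_i}$ of PI degree $2^i$ for every $i$. This curve is isolated, because $u_i1\notin P_{u_i}$ and $(u_i1)P_{u_i}=0$.
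\end{example}

\begin{example}
The growth hypothesis is optimal. Let $f$ be any nondecreasing function tending to infinity. By \cite[Theorem 1.3]{BSh}, which sharpens a construction from \cite{BS}, there is a recurrent word with $O(nf(n))$ factors of length $n$ and infinitely many primitive factors of unbounded exponent. Its factor algebra is prime and graded, and satisfies $\dim V^n=O(n^2f(n))$. It has curves of unbounded PI degree, and hence unbounded matrix images.
\end{example}

\section{Concluding remarks}\label{sec:Q}

We have not settled the ungraded form of Greenfeld's question, or Small's question on bounded matrix images of Noetherian algebras recorded in \cite{BS}. Theorem \ref{thm:prime} says nothing about a sequence of finite-dimensional simple modules with only finitely many members in each dimension.

Our argument also leaves one possible source of infinitely many curves in a prime algebra that is not PI. By Theorem \ref{thm:prime}(b), the number of curves is finite unless the algebra has a PI image of GK dimension two. Such an image does not exist for non-PI prime Goldie algebras of quadratic growth, whose proper quotients have GK dimension at most one. We do not know whether it can exist in general.

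\begin{question}
Let $A$ be a prime affine algebra of quadratic growth having a prime PI image of GK dimension two. Must $A$ satisfy a polynomial identity?
\end{question}

\end{document}
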